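\documentclass[a4paper,12pt]{article}
\usepackage[round]{natbib}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\nm}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Posterior concentration at the exact minimax risk\\ in sparse linear models with arbitrary design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sparse normal linear model, the known posterior concentration rates under prediction loss are calibrated to the least favorable design. We show that, for every design matrix and every $M>2$, there is a proper prior whose ordinary posterior concentrates within $M$ times the minimax risk of that particular design, simultaneously at all sparsity levels. No $M<2$ works for all designs. An empirical Bayes posterior attains any $M>1$, which is also optimal. The minimax risk itself is shown to be at most $\{2+o(1)\}\sigma^2s\log(p/s)$ for every design, with the sharp constant. The same proper prior selects the true model under a standard beta-min condition. It is obtained by a fixed-point argument and is not explicit.

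\smallskip
\emph{Keywords and phrases:} Adaptation; data-dependent prior; fixed point; minimax constant; reverse hypercontractivity; variable selection.
\end{abstract}

\section{Introduction}
\label{S:intro}

Suppose that a response vector $Y\in\RR^n$ follows the linear model
\begin{equation}
\label{eq:reg}
Y=X\beta+\eps,\qquad \eps\sim\nm_n(0,\sigma^2I),
\end{equation}
where $X$ is a fixed $n\times p$ matrix of rank $R$ and $\sigma^2$ is known. The number of predictors may far exceed $n$, but the true coefficient vector $\beta^\star$ has only $s^\star$ non-zero entries, with $s^\star$ unknown. Write $S_\beta=\{j:\beta_j\ne0\}$. The natural benchmark for learning the mean $X\beta^\star$ is the minimax risk for the design at hand,
\begin{equation}
\label{eq:minimax}
r_s=r_s(X)=\sigma^{-2}\inf_{\hat\theta}\ \sup_{\beta:|S_\beta|\le s}\E_\beta\|\hat\theta(Y)-X\beta\|^2 .
\end{equation}

\citet[Theorem~1]{mmw} combine a normal prior centered at the least squares estimator with a fractional likelihood. They show that the resulting posterior puts vanishing mass on $\{\|X(\beta-\beta^\star)\|^2>M\eps_n\}$ for some constant $M$, where the rate $\eps_n$ depends on the model prior and is at best of order $s^\star\log(p/s^\star)$. Extra prior mass on a saturated model lowers this to $\min\{R,s^\star\log(p/s^\star)\}$, but spoils their model selection results. For genuine priors, \citet{csv} obtain the rate $s^\star\log p$ under conditions on $X$, and \citet{gvz} obtain the rate $\min\{R,s^\star\log(ep/s^\star)\}$ without such conditions. The latter paper and \citet{bg} also give oracle inequalities.

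These results leave two gaps. First, $\min\{R,s\log(ep/s)\}$ is the order of $r_s$ for a least favorable design \citep{rwy,rt}, and $r_s$ can be much smaller for other designs \citep{ag,verzelen}. Entropy methods describe the order of minimax risks over general sets and give estimators that attain it \citep{birge,pn}. Priors on nets give optimal posteriors under entropy or partition conditions \citep{ggv,hrs}. We know of no posterior that has been shown to attain even the order of $r_{s^\star}$ for every $X$. Second, the constants are not sharp. To our knowledge, sharp constants are available only for orthogonal and Gaussian designs \citep{djhs,sc,song,guo}.

Here we close both gaps. Theorem~\ref{thm:main} says that, for every $X$ and every $M>2$, there is a proper, data-free prior whose ordinary posterior $\Pi^n$ satisfies
\[
\E_{\beta^\star}\Pi^n\{\beta:\|X(\beta-\beta^\star)\|^2>M\sigma^2r_{s^\star}\}\le10e^{-cr_{s^\star}}\quad\text{for all }\beta^\star,
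\]
where $c>0$ depends only on $M$. With a data-dependent prior, any $M>1$ is possible. Theorem~\ref{thm:lower} shows that the thresholds 2 and 1 cannot be lowered. Theorem~\ref{thm:size} shows that $r_s\le\{2+o(1)\}s\log(p/s)$ for every $X$ as $p/s\to\infty$, so no design is asymptotically harder than the orthogonal one. Theorems~\ref{thm:dim} and~\ref{thm:select} show that the same $\Pi^n$ has the right effective dimension and selects the true model. The price is that the posteriors in Theorem~\ref{thm:main} are not explicit, unlike that of \citet{mmw}.

Section~\ref{S:model} describes the two posteriors, Section~\ref{S:theory} contains the concentration results, and Section~\ref{S:discuss} lists what remains open. The longer proofs are in the Appendix.

\section{The Bayes and empirical Bayes models}
\label{S:model}

\subsection{Notation and data splitting}

Assume that $p\ge2$ and $R\ge1$. For $S\subseteq\{1,\dots,p\}$, let $X_S$ be the corresponding submatrix and $P_S$ the projection onto its column space. We write $\theta=X\beta$ for the mean and $S^\star=S_{\beta^\star}$, and we may assume $s^\star\le R$. The $s$-sparse means form a cone, so $r_s$ does not depend on $\sigma$. From now on $\sigma=1$; the general case follows by dividing $Y$ and $\beta$ by $\sigma$. The sequence $r_s$ is non-decreasing, and
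\[
s\le r_s\le R,\qquad 0\le s\le R,
\]
because the minimax risk over a linear subspace equals its dimension. Since the loss is convex, randomized estimators do not lower $r_s$.

We split the data by adding noise, as in \citet{nemirovski}. Let $W_t$, $0\le t\le1$, be $tY$ plus an independent standard Brownian bridge in $\RR^n$. Then $W_t=t\theta+B_t$ for a standard Brownian motion $B$, and $W_1=Y$. Put $Y_t=W_t/t\sim\nm_n(\theta,I/t)$. Fix $\eta\in(0,1/8]$ and set
\[
t_0=1-3\eta,\qquad t_1=1-2\eta,\qquad t_2=1-\eta,\qquad V=(W_{t_2}-W_{t_1})/\eta .
\]
Then $V\sim\nm_n(\theta,I/\eta)$ is independent of $Y_{t_1}$, and the conditional law of $Y_{t_0}$ given $Y_{t_1}$ is free of $\theta$.

\subsection{The empirical Bayes posterior}
\label{SS:eb}

Take a finite list of possibly randomized estimators $\delta_k=\delta_k(Y_{t_0})$ of $\theta$, with weights $\omega_k>0$ whose sum is at most one. Define an empirical prior $Q$ for the mean, and its posterior $Q^n$, by
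\[
Q(da)=\sum_k\omega_k\,\prob(\delta_k\in da\mid Y_{t_1}),\qquad
Q^n(da)\propto\nm_n(V\mid a,I/\eta)^{\eta}\,Q(da).
\]
The pairing of a data-centered prior with a fractional likelihood follows \citet{mmw}. The difference is that the prior is spread over perturbed values of arbitrary estimators. Expectations involving $Q^n$ include the Brownian bridge. Averaging $Q^n$ over the bridge gives a non-randomized version that obeys the same bounds.

\subsection{The Bayes posterior}

Let $\Theta$ be the set of $\beta$ such that the columns of $X_{S_\beta}$ are linearly independent. It is a finite union of coordinate subspaces, on each of which $X$ is injective. For a prior $\Pi$ on $\Theta$, the ordinary posterior is $\Pi^n(d\beta)\propto\phi(Y-X\beta)\,\Pi(d\beta)$, where $\phi$ is the $\nm_n(0,I)$ density.

Given a finitely supported prior $\pi$, let $\E_\pi$ refer to the following experiment. Draw $\beta\sim\pi$, draw $Y$ from \eqref{eq:reg}, and draw $\beta'$ from the posterior $\pi^n$. Given $Y$, the vectors $\beta$ and $\beta'$ are independent and identically distributed, and this symmetry makes averages under $\E_\pi$ tractable. The next lemma turns such average bounds, valid for every prior, into a pointwise bound for one prior.

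\begin{lem}
\label{lem:kkm}
Let $L:\Theta^2\to[0,\infty)$ be lower semicontinuous in its second argument, and let $g:\Theta\to[0,\infty)$. Suppose that $\E_\pi L(\beta,\beta')\le\E_\pi g(\beta)$ for every finitely supported $\pi$. Then there is a probability measure $\Pi$ on $\Theta$ such that
\[
\E_{\beta^\star}\int L(\beta^\star,\beta)\,\Pi^n(d\beta)\le g(\beta^\star)+1\quad\text{for all }\beta^\star\in\Theta .
\]
\end{lem}

\begin{proof}
The set $\mathcal P$ of measures on $\Theta$ with mass at most one is compact and metrizable in the vague topology. For $\pi\in\mathcal P$, define
\[
G(\beta^\star,\pi)=\E_{\beta^\star}\frac{\phi(Y)+\int L(\beta^\star,\beta)\,\phi(Y-X\beta)\,\pi(d\beta)}{\int\phi(Y-X\beta)\,\pi(d\beta)},
\]
with $G(\beta^\star,0)=\infty$. For fixed $Y$, the function $\beta\mapsto\phi(Y-X\beta)$ is continuous and vanishes at infinity on $\Theta$, so the denominator is continuous in $\pi$. The numerator is positive and lower semicontinuous in $\pi$. By Fatou's lemma, the sets $C_\beta=\{\pi\in\mathcal P:G(\beta,\pi)\le g(\beta)+1\}$ are closed.

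If $\pi$ is a finitely supported probability measure, then
\[
\int G(\beta,\pi)\,\pi(d\beta)=1+\E_\pi L(\beta,\beta')\le\int(g+1)\,d\pi .
\]
Hence $\pi\in C_\beta$ for some $\beta$ in the support of $\pi$. The lemma of \citet{kkm} states that closed sets indexed by the vertices of a simplex have a common point if every face is covered by the sets indexed by its own vertices. Applied to the simplex of priors on a finite set $F\subset\Theta$, it gives $\bigcap_{\beta\in F}C_\beta\ne\varnothing$. By compactness, some $\pi$ lies in every $C_\beta$. This $\pi$ is non-zero because $G(\beta,\pi)$ is finite, and normalizing it does not change its posterior.
\end{proof}

\section{Posterior concentration rates}
\label{S:theory}

\subsection{Setup}
\label{SS:setup}

We use the constants
\[
\mu=\frac{\eta^3(1-\eta)}2,\qquad d=\frac{\eta^3}2\Bigl(1+\frac{\eta^2}{1-\eta}\Bigr),\qquad b=\frac d{t_0},\qquad\lambda=\frac{\eta^3(1-2\eta)}4 .
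\]
As $\eta\to0$, each of $\mu$, $d$, $b$ and $2\lambda$ is asymptotic to $\eta^3/2$. Also $\eta^4+b<0.002$.

Let $\kappa(s)=\inf\{\|X\beta\|/\|\beta\|:0<|S_\beta|\le s\}$. Let $\Theta_0\subset\Theta$ consist of $0$ and of the vectors that satisfy the beta-min condition
\begin{equation}
\label{eq:betamin}
\kappa(2|S_\beta|)\min_{j\in S_\beta}|\beta_j|\ge16(\log p)^{1/2}.
\end{equation}
The sets $\Theta_0(S)=\{\beta\in\Theta_0:S_\beta=S\}$ are closed, and so is $\Theta_0$.

Unless stated otherwise, $Q$ is built from two estimators for each $s=0,\dots,R$. The first, $\delta_{s,1}$, has risk at most $(r_s+1)/t_0$ over the $s$-sparse vectors; it exists by \eqref{eq:minimax} and scaling. The second is $\delta_{s,2}=P_{\hat S}Y_{t_0}$, where $\hat S$ minimizes $\|(I-P_S)Y_{t_0}\|$ over $|S|=s$. Each receives weight $\frac14\eta^3e^{-\eta^3s}$, and these weights sum to at most one.

Finally, we assign a complexity to each $\beta\in\Theta$. Put
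\[
h_0(s)=(\eta^4+b)s,\qquad h_1(s)=\eta^4s+br_s+\eta^4r_s\frac s{s+1},\qquad\psi(s)=\min\{p^4,e^{\eta^4r_s/2}\},
\]
and let $w(\beta)=e^{h_0(|S_\beta|)}$ on $\Theta_0$ and $w(\beta)=e^{h_1(|S_\beta|)}$ elsewhere. Both $h_0$ and $h_1$ are non-decreasing, and
\begin{equation}
\label{eq:h}
h_0(s)+\tfrac12\eta^4r_s\le h_1(s)\le(2\eta^4+b)r_s .
\end{equation}
The function $w$ is lower semicontinuous, because $\beta\mapsto|S_\beta|$ is lower semicontinuous, $\Theta_0$ is closed, and $h_0\le h_1$.

\subsection{Preliminary results}

The first result upgrades a bound on the risk of an estimator to a bound on an exponential moment, with almost no loss in the constant. The main tool is reverse hypercontractivity, which plays a similar role in the converse theorems of \citet{lhv}.

\begin{lem}
\label{lem:eb}
For any list of estimators as in Section~\ref{SS:eb}, any $\theta$ and any $k$,
\[
\E_\theta\int e^{\mu\|a-\theta\|^2}Q^n(da)\le\omega_k^{-\eta}\bigl\{\E_\theta e^{-\eta d\|\delta_k-\theta\|^2}\bigr\}^{-1/\eta}\le\omega_k^{-\eta}e^{d\,\E_\theta\|\delta_k-\theta\|^2}.
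\]
\end{lem}

\begin{proof}
See Appendix~\ref{A:eb}.
\end{proof}

It is well known that a posterior draw has twice the Bayes risk of the posterior mean. We need this factor of two for exponential moments, where the triangle inequality gives only four. The saving comes from the fact that the errors of two posterior draws almost never point in opposite directions, in the spirit of the positivity principle for spin glasses \citep{talagrand}.

\begin{lem}
\label{lem:overlap}
For any list of estimators and any finitely supported $\pi$,
\[
\E_\pi e^{\lambda\|X(\beta'-\beta)\|^2}\le\E_\pi\int e^{\mu\|a-X\beta\|^2}Q^n(da).
\]
\end{lem}

\begin{proof}
Add to the experiment the path $W$ and a draw $a\sim Q^n$. Since $Y$ is sufficient, $\beta$ and $\beta'$ are still independent and identically distributed given $(W,a)$. Write $\theta=X\beta$, $\theta'=X\beta'$ and $U=\ip{\theta-a}{\theta'-a}$.

Condition on $a$ and $(W_t)_{t\le t_2}$, and let $\nu$ be the conditional law of $\theta$. The last increment $V'=(W_1-W_{t_2})/\eta$ has not been used, and given $\theta$ it has the $\nm_n(\theta,I/\eta)$ density $f_\theta$. With $\bar f=\int f_\theta\,\nu(d\theta)$, the conditional law of $(\theta,\theta',V')$ has density $f_\theta f_{\theta'}/\bar f$ with respect to $\nu(d\theta)\,\nu(d\theta')\,dv$. Now
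\[
\frac{f_\theta f_{\theta'}}{\bar f}\,e^{-\eta U/2}=\Bigl(\frac{f_\theta f_{\theta'}}{f_a}\,e^{-\eta U}\Bigr)^{1/2}\Bigl(\frac{f_\theta f_{\theta'}f_a}{\bar f^{\,2}}\Bigr)^{1/2}.
\]
Each bracket integrates to one against $\nu(d\theta)\,\nu(d\theta')\,dv$. For the first, use $\int f_\theta f_{\theta'}/f_a\,dv=e^{\eta U}$; for the second, integrate over $\theta$ and $\theta'$ first. The Cauchy--Schwarz inequality therefore gives $\E_\pi e^{-\eta U/2}\le1$.

Put $\tau=4\lambda/\eta=\eta^2(1-2\eta)$. Then $2\lambda/(1-\tau)\le\mu$, because $(1-\eta)(1-\tau)\ge1-2\eta$. Since $\|\theta-\theta'\|^2=\|\theta-a\|^2+\|\theta'-a\|^2-2U$, convexity of the exponential yields
\[
e^{\lambda\|\theta-\theta'\|^2}\le\tfrac{1-\tau}2\bigl(e^{\mu\|\theta-a\|^2}+e^{\mu\|\theta'-a\|^2}\bigr)+\tau e^{-\eta U/2}.
\]
Take expectations. The pairs $(\theta,a)$ and $(\theta',a)$ have the same law, and $\E_\pi e^{\mu\|\theta-a\|^2}\ge1$, so the claim follows.
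\end{proof}

The third lemma collects the consequences of the beta-min condition. Let $\mathcal E$ be the set of pairs $(\beta,\beta')$ with $\beta\in\Theta_0$ and $\beta'\notin\Theta_0(S_\beta)$.

\begin{lem}
\label{lem:sep}
\begin{enumerate}
\item[(a)] If $\beta\in\Theta_0(S)$ and $|T|\le|S|$, then $\|(I-P_T)X\beta\|^2\ge256\,|S\setminus T|\log p$.
\item[(b)] If $\beta\in\Theta_0$ and $s=|S_\beta|$, then $\E_\beta\|\delta_{s,2}-X\beta\|^2\le(s+5)/t_0$.
\item[(c)] For every finitely supported $\pi$, $\E_\pi\{w(\beta)\psi(|S_\beta|)1_{\mathcal E}(\beta,\beta')\}\le5\,\E_\pi w(\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
See Appendix~\ref{A:sep}.
\end{proof}

Apply Lemma~\ref{lem:eb} with $\delta_{s,2}$ on $\Theta_0$ and with $\delta_{s,1}$ elsewhere, where $s=|S_\beta|$. Since $(4/\eta^3)^\eta e^{5b}\le3$ for $\eta\le1/8$, we obtain
\begin{equation}
\label{eq:eb}
\E_\beta\int e^{\mu\|a-X\beta\|^2}Q^n(da)\le3w(\beta),\qquad\beta\in\Theta .
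\end{equation}
We can now produce the prior used in the rest of the paper.

\begin{prop}
\label{prop:master}
There is a probability measure $\Pi$ on $\Theta$ such that, for every $\beta^\star\in\Theta$,
\begin{equation}
\label{eq:master}
\E_{\beta^\star}\int\bigl\{e^{\lambda\|X(\beta-\beta^\star)\|^2}+w(\beta)\bigr\}\,\Pi^n(d\beta)\le10\,w(\beta^\star),
\end{equation}
and, for every $\beta^\star\in\Theta_0$,
\begin{equation}
\label{eq:master2}
\E_{\beta^\star}\Pi^n\{\beta:S_\beta\ne S^\star\}\le10/\psi(s^\star).
\end{equation}
\end{prop}

\begin{proof}
The loss
\[
L(\beta,\beta')=e^{\lambda\|X(\beta'-\beta)\|^2}+w(\beta')+w(\beta)\psi(|S_\beta|)1_{\mathcal E}(\beta,\beta')
\]
is lower semicontinuous in $\beta'$. Under $\E_\pi$, its first term has mean at most $3\E_\pi w(\beta)$, by Lemma~\ref{lem:overlap} and \eqref{eq:eb}. Its second term has mean $\E_\pi w(\beta)$, by symmetry. Its third term has mean at most $5\E_\pi w(\beta)$, by Lemma~\ref{lem:sep}(c). Apply Lemma~\ref{lem:kkm} with $g=9w$, and note that $w\ge1$.
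\end{proof}

Any $\beta^\star\in\RR^p$ has the same mean as a vector in $\Theta$ whose support lies in $S^\star$. Therefore \eqref{eq:eb} and \eqref{eq:master} hold for every $\beta^\star$ if $w(\beta^\star)$ is replaced by $e^{h_1(s^\star)}$.

\subsection{Prediction loss}

Our main result is non-asymptotic and places no condition on $X$.

\begin{thm}
\label{thm:main}
\begin{enumerate}
\item[(a)] For every $M>2$ there is a $c=c(M)>0$ with the following property. For every $n$, $p$ and $X$, there is a proper prior $\Pi$, depending only on $X$ and $M$, such that for all $\beta^\star$ and all $x\ge0$,
\begin{equation}
\label{eq:main}
\E_{\beta^\star}\Pi^n\{\beta:\|X(\beta-\beta^\star)\|^2>Mr_{s^\star}+x\}\le10e^{-c(r_{s^\star}+x)}.
\end{equation}
\item[(b)] For every $M>1$ there are $\eta$ and $c>0$, depending only on $M$, such that for all $X$, all $\beta^\star$ and all $x\ge0$,
\[
\E_{\beta^\star}Q^n\{a:\|a-X\beta^\star\|^2>Mr_{s^\star}+x\}\le3e^{-c(r_{s^\star}+x)}.
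\]
\end{enumerate}
\end{thm}

\begin{proof}
For (a), we may assume $M\le3$. As $\eta\to0$, the ratio $(2\eta^4+b)/\lambda$ tends to 2, so we can fix $\eta$ such that it is at most $(M+2)/2$. Take $\Pi$ from Proposition~\ref{prop:master}. By \eqref{eq:master}, \eqref{eq:h} and Markov's inequality, the left side of \eqref{eq:main} is at most
\[
10\exp\bigl[-\lambda\{\tfrac12(M-2)r_{s^\star}+x\}\bigr].
\]
Set $c=\min\{\lambda(M-2)/2,\ \eta^4/2\}$; the second entry is needed only later. Part (b) follows in the same way from \eqref{eq:eb}, since $(2\eta^4+b)/\mu\to1$.
\end{proof}

In particular, both posteriors concentrate at the rate $r_{s^\star}$, uniformly in $\beta^\star$, whenever $r_{s^\star}\to\infty$. The next theorem shows that neither constant can be improved.

\begin{thm}
\label{thm:lower}
\begin{enumerate}
\item[(a)] Let $M<1$, and take any sequence of designs and sparsity levels with $r_s\to\infty$. Then every sequence of data-dependent distributions $\widetilde Q^n$ for the mean satisfies
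\[
\sup_{|S_{\beta^\star}|\le s}\E_{\beta^\star}\widetilde Q^n\{a:\|a-X\beta^\star\|^2>Mr_s\}\to1 .
\]
\item[(b)] Let $M<2$. There is a sequence of designs with $r_1\to\infty$ such that, for every sequence of priors on $\RR^p$ and every sequence $s\ge1$,
\[
\liminf_{n\to\infty}\ \sup_{|S_{\beta^\star}|\le s}\E_{\beta^\star}\Pi^n\{\beta:\|X(\beta-\beta^\star)\|^2>Mr_s\}\ge\tfrac12 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix~\ref{A:lower}.
\end{proof}

\begin{remark}
Part (a) holds for all designs, so the rate $r_s$ is always optimal. Part (b) concerns particular designs, with $p$ much larger than $n$. For some other designs a Bayes posterior can do better than the factor 2; \citet{song} approaches the factor 1 for orthogonal designs.
\end{remark}

\begin{remark}
\label{re:transfer}
The argument is not tied to minimax estimators. For any list of estimators with finite risks, Lemmas~\ref{lem:kkm}--\ref{lem:overlap} give a proper prior such that, for all $\beta^\star$,
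\[
\E_{\beta^\star}\int e^{\lambda\|X(\beta-\beta^\star)\|^2}\Pi^n(d\beta)\le1+\min_k\omega_k^{-\eta}\exp\{d\,\E_{\beta^\star}\|\delta_k-X\beta^\star\|^2\},
\]
and $d/\lambda\to2$ as $\eta\to0$. Adding the estimator of Theorem~\ref{thm:size} to the list thus gives a prior that satisfies both \eqref{eq:main} and an oracle inequality of the type in \citet{gvz} and \citet{bg}. In this model, the display also answers the question of \citet{hrs} about a generic construction of priors with adaptive minimax posteriors.
\end{remark}

Two examples show how far $r_s$ can lie below $\min\{R,s\log(ep/s)\}$.

\begin{ex}
Let $n$ be even, let $R=n$, and let each column of $X$ be supported on one of the pairs $\{2i-1,2i\}$. An $s$-sparse $\beta$ has a $2s$-sparse mean, so $r_s=O\{s\log(en/s)\}$ for $s\le n/2$, whatever the value of $p$. If $s$ is fixed and $\log p\ge n$, then the earlier rate is of order $n$, while Theorem~\ref{thm:main} gives $\log n$.
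\end{ex}

\begin{ex}
For the change-point design $X_{ij}=1(i\ge j)$ with $p=n$, a 1-sparse $\beta$ has a mean with at most two constant pieces. Hence $r_1=O(\log\log n)$, by \citet{ghz}, whereas the earlier rate is $\log n$.
\end{ex}

\subsection{The size of the minimax risk}

To bound $r_s$ we use the conjugate prior of \citet{mmw}, centered at a noisy copy of the data. Fix $\gamma\in(0,1)$ and a prior $\pi(S)$ on the models for which $X_S$ has full column rank. Given $S$, let $\beta_S$ be normal with covariance $\gamma^{-1}(X_S^\top X_S)^{-1}$, centered at the least squares estimator computed from $Y_\gamma$. Updating with the increment $W_t-W_\gamma$, for $t\in[\gamma,1]$, gives the posterior mean
\[
\hat\theta_t=\sum_S\pi_t(S)P_SY_t,\qquad\pi_t(S)\propto\pi(S)\,(\gamma/t)^{|S|/2}\exp\bigl\{\tfrac t2\|P_SY_t\|^2-\tfrac\gamma2\|P_SY_\gamma\|^2\bigr\}.
\]
Our estimator is the average $\hat\theta=(1-\gamma)^{-1}\int_\gamma^1\E(\hat\theta_t\mid Y)\,dt$. This is a continuous-time version of the progressive mixtures of \citet{yang} and \citet{catoni}, and its analysis rests on the mismatched estimation identity of \citet{verdu}.

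\begin{thm}
\label{thm:size}
For every $X$ and every mean $\theta\in\RR^n$,
\begin{equation}
\label{eq:oracle}
\E_\theta\|\hat\theta-\theta\|^2\le\min_S\Bigl[\|(I-P_S)\theta\|^2+\frac1{1-\gamma}\Bigl\{2\log\frac1{\pi(S)}+|S|\log\frac1\gamma\Bigr\}\Bigr].
\end{equation}
Consequently, for $1\le s\le R$ and $\ell=\log(ep/s)$,
\begin{equation}
\label{eq:size}
r_s\le\min\bigl[R,\ s\{2\ell+\log(2\ell+1)+2\}\bigr].
\end{equation}
\end{thm}

\begin{proof}
See Appendix~\ref{A:size}.
\end{proof}

The corresponding inequality of \citet{lb} has $4\log\{1/\pi(S)\}$ in the remainder. The constant 2 is optimal, since $r_s(I_p)\sim2s\log(p/s)$ when $s\to\infty$ and $s/p\to0$ \citep{djhs}. In that regime, therefore, $\sup_Xr_s(X)\sim2s\log(p/s)$, the supremum being over all matrices with $p$ columns.

\begin{remark}
Take $\pi(S)\propto2^{-|S|}\binom p{|S|}^{-1}$, and use $\hat\theta$, rescaled to the noise level of $Y_{t_0}$, as the only estimator in Section~\ref{SS:eb}. Then $Q^n$ is explicit and does not depend on $s^\star$. Given $M>2$, choose $\gamma$ and $\eta$ small. By Lemma~\ref{lem:eb} and \eqref{eq:oracle}, this $Q^n$ concentrates within squared distance $Ms^\star\log(p/s^\star)$ of $X\beta^\star$ as $p/s^\star\to\infty$, for every design.
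\end{remark}

\subsection{Effective dimension and estimation loss}

In this section and the next, $\Pi$ and $c$ are those of Theorem~\ref{thm:main}(a).

\begin{thm}
\label{thm:dim}
For every $\beta^\star$ with $s^\star\ge1$,
\[
\E_{\beta^\star}\Pi^n\{\beta:|S_\beta|\ge2s^\star\}\le20\exp(-cr_{s^\star}^{1/2}).
\]
If also $\kappa(3s^\star)>0$, then
\[
\E_{\beta^\star}\Pi^n\{\beta:\|\beta-\beta^\star\|^2>Mr_{s^\star}/\kappa(3s^\star)^2\}\le30\exp(-cr_{s^\star}^{1/2}).
\]
\end{thm}

\begin{proof}
Write $s=s^\star$, and assume again that $M\le3$. For the first claim we may assume $2s\le R$, since $|S_\beta|\le R$ on $\Theta$. From $\frac{2s}{2s+1}-\frac s{s+1}\ge\frac1{6s}$ we get
\[
h_1(2s)-h_1(s)\ge\eta^4\Bigl(s+\frac{r_s}{6s}\Bigr)\ge\tfrac12\eta^4r_s^{1/2}.
\]
By \eqref{eq:master}, the set $\{\beta\notin\Theta_0:|S_\beta|\ge2s\}$ thus has expected posterior mass at most $10\exp(-cr_s^{1/2})$. If instead $\beta\in\Theta_0$ and $|S_\beta|\ge2s$, then Lemma~\ref{lem:sep}(a) with $T=S^\star$ gives $\|X(\beta-\beta^\star)\|^2\ge256s\log p$. By \eqref{eq:size}, $r_s\le6s\log(ep)\le15s\log p$, so this distance exceeds $Mr_s$ and \eqref{eq:main} applies. As $r_s\ge1$, the first claim follows. For the second, use \eqref{eq:main} and the inequality $\|X(\beta-\beta^\star)\|\ge\kappa(3s)\|\beta-\beta^\star\|$, which holds when $|S_\beta|<2s$.
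\end{proof}

\subsection{Model selection}

\begin{thm}
\label{thm:select}
If $\beta^\star$ satisfies \eqref{eq:betamin}, then
\[
\E_{\beta^\star}\Pi^n\{\beta:S_\beta\ne S^\star\}\le10\,(p^{-4}+e^{-cr_{s^\star}}).
\]
Moreover, \eqref{eq:main} then holds with $r_{s^\star}$ replaced by $s^\star$ on both sides.
\end{thm}

\begin{proof}
The first claim is \eqref{eq:master2}. For the second, repeat the proof of Theorem~\ref{thm:main}(a) with $w(\beta^\star)=e^{(\eta^4+b)s^\star}$.
\end{proof}

Condition \eqref{eq:betamin} has the same order as the beta-min condition of \citet{mmw}; we have not tried to optimize the constant 16. In their Remark~1, those authors conjecture that model priors with the full minimax prediction rate do not select well. \citet{songcheng} prove a related incompatibility for monotone estimators. Theorems~\ref{thm:main} and~\ref{thm:select} show that there is no such conflict for general priors when $r_{s^\star}\to\infty$, even in the ultra high-dimensional regime $s^\star\log(p/s^\star)>R$. They do not settle the conjecture for the conjugate family in which it was posed.

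\section{Discussion}
\label{S:discuss}

For every design, the optimal squared radius of posterior concentration is the minimax risk of that design. A data-dependent prior attains this radius, while a genuine prior can attain twice as much and in general no better. Both adapt to the unknown sparsity at no first-order cost.

These are existence results. The prior in Theorem~\ref{thm:main}(a) comes from a fixed-point and compactness argument, the empirical prior in part (b) uses nearly minimax estimators, and the explicit estimator in Theorem~\ref{thm:size} sums over all models. We make no claim about efficient computation. We also do not know whether the rate $r_s$ can be attained within the conjugate family of \citet{mmw} by changing only the prior on $S$. Finally, the proofs use Gaussian errors of known variance. For unknown variance, the obstacles to adaptation found by \citet{verzelen} suggest that the answer will be different in the ultra high-dimensional regime.

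\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:eb}}
\label{A:eb}

For a positive random variable $F$ and $q\ne0$, write $\|F\|_q=(\E F^q)^{1/q}$. We use the reverse hypercontractive inequality of \citet{borell}. Let $Z$ and $Z'$ be jointly Gaussian standard normal vectors with cross-covariance $\rho I$, let $g$ be positive, and let $q_2<q_1<1$. Then
\begin{equation}
\label{eq:borell}
\|\E\{g(Z')\mid Z\}\|_{q_2}\ge\|g(Z')\|_{q_1}\quad\text{whenever}\quad\rho^2\le\frac{1-q_1}{1-q_2}.
\end{equation}

Put $\xi=\eta^{1/2}(V-\theta)$, which is standard normal and independent of $Y_{t_1}$. The fractional likelihood ratio of $a$ to $\theta$ is
\[
f(a)=\exp\bigl\{\eta^{3/2}\ip\xi{a-\theta}-\tfrac12\eta^2\|a-\theta\|^2\bigr\}.
\]
Let $q=\eta/(1-\eta)$. The normal moment generating function gives
\begin{equation}
\label{eq:mgf}
\E f(a)=e^{-(\mu/\eta)\|a-\theta\|^2},\qquad\|f(a)\|_{-q}=e^{-(d/\eta)\|a-\theta\|^2}.
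\end{equation}
Define $N=\int e^{(\mu/\eta)\|a-\theta\|^2}f(a)\,Q(da)$ and $D=\int f(a)\,Q(da)$. By \eqref{eq:mgf}, $\E N\le1$. Jensen's inequality followed by H\"older's gives
\begin{equation}
\label{eq:ND}
\E\int e^{\mu\|a-\theta\|^2}Q^n(da)\le\E(N/D)^\eta\le(\E N)^\eta(\E D^{-q})^{1-\eta}\le\|D\|_{-q}^{-\eta}.
\end{equation}

It remains to bound $\|D\|_{-q}$ from below. Minkowski's inequality is reversed for negative exponents. Applying it conditionally on $Y_{t_1}$, and using \eqref{eq:mgf}, we get
\[
\{\E(D^{-q}\mid Y_{t_1})\}^{-1/q}\ge\int e^{-(d/\eta)\|a-\theta\|^2}Q(da)\ge\omega_k\,\E(g_k\mid Y_{t_1}),
\]
where $g_k=e^{-(d/\eta)\|\delta_k-\theta\|^2}$. The standardized versions of $Y_{t_0}$ and $Y_{t_1}$ have squared correlation
\[
\rho^2=\frac{1-3\eta}{1-2\eta}\le(1-\eta^2)(1-\eta)=\frac{1-\eta^2}{1+q}.
\]
So \eqref{eq:borell} applies to $\E(g_k\mid Y_{t_0})$ with $q_1=\eta^2$ and $q_2=-q$. Together with Jensen's inequality for any randomization in $\delta_k$, it gives
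\[
\|D\|_{-q}\ge\omega_k\|\E(g_k\mid Y_{t_0})\|_{\eta^2}\ge\omega_k\|g_k\|_{\eta^2}.
\]
Substitution in \eqref{eq:ND} proves the first inequality of the lemma. The second is Jensen's inequality.

\subsection{Proof of Lemma~\ref{lem:sep}}
\label{A:sep}

(a) We have $(I-P_T)X\beta=X(\beta-v)$ for some $v$ supported on $T$. The vector $\beta-v$ has at most $2|S|$ non-zero entries and agrees with $\beta$ on $S\setminus T$. The claim follows from \eqref{eq:betamin}.

For the other two parts, call $(S,T)$ a \emph{pair of order $k$} if $|T|\le|S|$ and $|S\setminus T|=k\ge1$. Then $|T\setminus S|\le k$ as well. Each set occurs as the first member of at most $p^k(p+1)^k\le(3p^2/2)^k$ such pairs, and the same bound holds for the second member.

For such a pair, $A_{S,T}=P_{S\cup T}-P_T$ is a projection of rank at most $k$. Put $\tau_k=8(k\log p)^{1/2}$. If $S_\beta\subseteq T$, then $A_{S,T}X\beta=0$. If $\beta\in\Theta_0(S)$, then $\|A_{S,T}X\beta\|\ge2\tau_k$ by part (a). For any projection $A$ of rank at most $k$ and $\xi\sim\nm_n(0,I/t)$ with $t\ge1/2$, the identity $\E e^{\chi_k^2/4}=2^{k/2}$ gives
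\[
\prob(\|A\xi\|\ge\tau_k)\le\prob(\chi^2_k\ge32k\log p)\le(\sqrt2\,p^{-8})^k .
\]
Every union bound below is covered by
\begin{equation}
\label{eq:union}
\sum_{k\ge1}(3p^2/2)^k\,e^{(\eta^4+b)k}\,(\sqrt2\,p^{-8})^k\le\sum_{k\ge1}(3p^{-6})^k\le p^{-4}.
\end{equation}

(b) Let $S=S_\beta$ and $\xi=Y_{t_0}-X\beta$. Suppose that $\hat S=T\ne S$, so that $(S,T)$ and $(T,S)$ are pairs of the same order $k$. Comparing residual sums of squares gives $\|A_{S,T}Y_{t_0}\|\le\|A_{T,S}Y_{t_0}\|=\|A_{T,S}\xi\|$. Hence $\|A_{S,T}\xi\|+\|A_{T,S}\xi\|\ge2\tau_k$, and \eqref{eq:union} yields $\prob(\hat S\ne S)\le2p^{-4}$.

Let $P$ be the projection onto the column space of $X$. Since $\delta_{s,2}$ is at least as close to $PY_{t_0}$ as $X\beta$ is, we always have $\|\delta_{s,2}-X\beta\|\le2\|P\xi\|$. Also $\E\|P\xi\|^4\le3p^2/t_0^2$. By the Cauchy--Schwarz inequality, the risk is at most
\[
\E\|P_S\xi\|^2+4(3p^2/t_0^2)^{1/2}(2p^{-4})^{1/2}\le(s+5)/t_0 .
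\]

(c) Write $S=S_\beta$ and $T=S_{\beta'}$. The event $\mathcal E$ is contained in the union of
\begin{align*}
\mathcal E_1&=\{\beta\in\Theta_0,\ |T|\le|S|,\ T\ne S\},\\
\mathcal E_2&=\{\beta\in\Theta_0,\ \beta'\in\Theta_0,\ |T|>|S|\},\\
\mathcal E_3&=\{\beta\in\Theta_0,\ \beta'\notin\Theta_0,\ |T|\ge|S|\}.
\end{align*}
On $\mathcal E_1$, the pair $(S,T)$ has some order $k$, and we distinguish two cases.

First suppose that $\|A_{S,T}Y\|\le\tau_k$. Then $\|A_{S,T}(Y-X\beta)\|\ge\tau_k$. Condition on $\beta$ and take a union bound over all possible $T$. By \eqref{eq:union}, this case contributes at most $p^{-4}\E_\pi w(\beta)$ to $\E_\pi\{w(\beta)1_{\mathcal E_1}\}$.

Now suppose that $\|A_{S,T}Y\|>\tau_k$. Then $\|A_{S,T}(Y-X\beta')\|>\tau_k$. Also $w(\beta)\le e^{(\eta^4+b)k}w(\beta')$, since $|S|-|T|\le k$ and $h_0\le h_1$. The pair $(\beta',Y)$ has the same law as $(\beta,Y)$, so we can condition on $\beta'$ and take a union bound over all possible $S$. By \eqref{eq:union}, the contribution is again at most $p^{-4}\E_\pi w(\beta)$. Thus $\E_\pi\{w(\beta)1_{\mathcal E_1}\}\le2p^{-4}\E_\pi w(\beta)$.

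On $\mathcal E_2$ we have $w(\beta)\le w(\beta')$ and $(\beta',\beta)\in\mathcal E_1$. By symmetry, the same bound holds for $\mathcal E_2$. Since $\psi\le p^4$, these two events contribute at most $4\E_\pi w(\beta)$ to the expectation in (c). On $\mathcal E_3$, \eqref{eq:h} gives $w(\beta)\psi(|S|)\le w(\beta')$, so this event contributes at most $\E_\pi w(\beta)$.

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{A:lower}

(a) Suppose that the claim fails. Then there is an $\epsilon>0$ such that, along a subsequence, a draw from $\widetilde Q^n$ has loss at most $Mr_s$ with probability at least $\epsilon$, for every $s$-sparse vector. By scaling, there is a randomized estimator $\delta(Y_{t_0})$ whose loss is at most $Mr_s/t_0$ with probability at least $\epsilon$, for all these vectors. Use $\delta$ as the only estimator in Section~\ref{SS:eb}, with weight one. The first inequality of Lemma~\ref{lem:eb} gives
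\[
\E_\theta\int e^{\mu\|a-\theta\|^2}Q^n(da)\le\epsilon^{-1/\eta}e^{bMr_s}.
\]
A draw from $Q^n$ is a randomized estimator based on $Y$. So Jensen's inequality and \eqref{eq:minimax} imply $\mu r_s\le bMr_s+\eta^{-1}\log(1/\epsilon)$. For small fixed $\eta$ we have $bM<\mu$, which contradicts $r_s\to\infty$.

(b) We may assume $M\ge1$. Choose $M'$ and $\epsilon>0$ with $M<M'<2-\epsilon$. We first treat an unrestricted mean $\theta\in\RR^n$ with an arbitrary prior $\Pi$. All $o(1)$ terms are uniform in $\Pi$.

Let $Z\sim\nm_n(0,I)$, and let $U$ be independent of $Z$ and uniform on a ball centered at the origin. Take the ball so large that the following two pairs of laws are within $1/n$ in total variation:
\begin{equation}
\label{eq:tv}
(U,\,U+Z)\ \text{ and }\ (U-Z,\,U);\qquad(U,\,U')\ \text{ and }\ (U',\,U),
\end{equation}
where $U'=U+\epsilon^{1/2}Z$. This is possible because, for each fixed $z$, the total variation distance between $U$ and $U+z$ tends to zero as the radius grows.

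Let $m_t$ be the density of $\Pi*\nm_n(0,tI)$. Let $A$ be the set of $y$ at which the posterior gives mass at least $1/n$ to $\{\theta':\|\theta'-y\|^2\le(1-\epsilon)n\}$. For $y\in A$,
\[
\frac{m_{1-\epsilon}(y)}{m_1(y)}=(1-\epsilon)^{-n/2}\int e^{-\frac{\epsilon}{2(1-\epsilon)}\|\theta'-y\|^2}\,\Pi^n(d\theta'\mid y)\ge K:=n^{-1}e^{n\epsilon^2/4}.
\]
On the other hand, $\E\{m_{1-\epsilon}(U')\mid U\}=m_1(U)$. So $m_{1-\epsilon}(U')<Km_1(U)$ with probability at least $1-1/K$. On this event, $U'\in A$ implies $m_1(U')<m_1(U)$. By the second part of \eqref{eq:tv}, the last inequality has probability at most $1/2+1/n$. It follows that $\prob(U\in A)\le1/2+o(1)$.

Now let the truth be $\theta=U$, let $Y=U+Z$, and let $\theta'$ be a posterior draw. By the first part of \eqref{eq:tv}, we may instead take $Y=U$ and $\theta=U-Z$, changing probabilities by at most $1/n$. Then $v=\theta'-Y$ is independent of $Z$, and $\theta'-\theta=v+Z$. By the previous paragraph, $\|v\|^2>(1-\epsilon)n$ with probability at least $1/2-o(1)$. Given such a $v$, the variable $\|v+Z\|^2$ is stochastically larger than a non-central chi-square variable with mean $(2-\epsilon)n$ and variance at most $6n$. Hence $\prob(\|\theta'-\theta\|^2>M'n)\ge1/2-o(1)$, and the same bound holds for some fixed $\theta$ in the ball.

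Finally, choose the columns of $X$ so that every point of the ball is within distance $1/n$ of a multiple of some column. A prior on $\beta$ induces a prior on the mean. Replacing $\theta$ by a nearby $X\beta^\star$ with $|S_{\beta^\star}|\le1$ changes the law of $Y$ by at most $1/n$ in total variation, and changes distances by at most $1/n$. Therefore every prior satisfies
\[
\sup_{|S_{\beta^\star}|\le1}\E_{\beta^\star}\Pi^n\{\beta:\|X(\beta-\beta^\star)\|^2>Mn\}\ge\tfrac12-o(1).
\]
Since $r_s\le n$, this proves the inequality in (b). It also forces $r_1>n/6$ for large $n$. Otherwise, Theorem~\ref{thm:main}(a) with constant 3 and $x=n/2$ would contradict the last display.

\subsection{Proof of Theorem~\ref{thm:size}}
\label{A:size}

Let $\Pi_\gamma$ be the law of $a=X\beta$ under the prior, which depends on the data only through $Y_\gamma$. For $t\ge\gamma$, the integrated likelihood ratio is
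\[
\Lambda_t=\int\exp\bigl\{\ip{a-\theta}{B_t-B_\gamma}-\tfrac12(t-\gamma)\|a-\theta\|^2\bigr\}\,\Pi_\gamma(da).
\]
A Gaussian integral shows that $\Lambda_t=\sum_S\pi(S)\Lambda_t(S)$, where
\[
2\log\Lambda_t(S)=|S|\log\frac\gamma t+t\|P_SY_t\|^2-\gamma\|P_SY_\gamma\|^2-2\ip\theta{W_t-W_\gamma}+(t-\gamma)\|\theta\|^2 ,
\]
and that the posterior mean given $S$ is $P_SY_t$. This confirms the formula for $\hat\theta_t$. Since $t\,\E\|P_SY_t\|^2=t\|P_S\theta\|^2+|S|$,
\[
-2\,\E\log\Lambda_1(S)=(1-\gamma)\|(I-P_S)\theta\|^2+|S|\log(1/\gamma).
\]
We have $\Lambda_\gamma=1$ and $d\Lambda_t=\Lambda_t\ip{\hat\theta_t-\theta}{dB_t}$, so It\^o's formula gives
\[
\log\Lambda_1=\int_\gamma^1\ip{\hat\theta_t-\theta}{dB_t}-\frac12\int_\gamma^1\|\hat\theta_t-\theta\|^2\,dt .
\]
The stochastic integral has mean zero because $\|\hat\theta_t\|\le\|Y_t\|$. By Jensen's inequality, for every $S$,
\[
(1-\gamma)\,\E\|\hat\theta-\theta\|^2\le\int_\gamma^1\E\|\hat\theta_t-\theta\|^2dt=-2\,\E\log\Lambda_1\le2\log\frac1{\pi(S)}-2\,\E\log\Lambda_1(S).
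\]
This proves \eqref{eq:oracle}.

For \eqref{eq:size}, let $\pi$ be uniform on the full-rank models of size $s$. There are at most $e^{s\ell}$ of them, and every $s$-sparse mean lies in the span of one. With $\gamma=1/(2\ell+1)$, inequality \eqref{eq:oracle} gives
\[
r_s\le s\Bigl(1+\frac1{2\ell}\Bigr)\{2\ell+\log(2\ell+1)\}\le s\{2\ell+\log(2\ell+1)+2\}.
\]

\begin{thebibliography}{99}
\small

\bibitem[Abramovich and Grinshtein(2010)]{ag}
Abramovich, F. and Grinshtein, V. (2010). MAP model selection in Gaussian regression. \emph{Electron. J. Stat.} 4, 932--949.

\bibitem[Belitser and Ghosal(2020)]{bg}
Belitser, E. and Ghosal, S. (2020). Empirical Bayes oracle uncertainty quantification for regression. \emph{Ann. Statist.} 48, 3113--3137.

\bibitem[Birg\'e(2006)]{birge}
Birg\'e, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 273--325.

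\bibitem[Borell(1982)]{borell}
Borell, C. (1982). Positivity improving operators and hypercontractivity. \emph{Math. Z.} 180, 225--234.

\bibitem[Castillo et~al.(2015)]{csv}
Castillo, I., Schmidt-Hieber, J. and van der Vaart, A. (2015). Bayesian linear regression with sparse priors. \emph{Ann. Statist.} 43, 1986--2018.

\bibitem[Catoni(2004)]{catoni}
Catoni, O. (2004). \emph{Statistical Learning Theory and Stochastic Optimization}. Lecture Notes in Math. 1851. Springer.

\bibitem[Donoho et~al.(1992)]{djhs}
Donoho, D., Johnstone, I., Hoch, J. and Stern, A. (1992). Maximum entropy and the nearly black object. \emph{J. Roy. Statist. Soc. Ser. B} 54, 41--81.

\bibitem[Gao, Han and Zhang(2020)]{ghz}
Gao, C., Han, F. and Zhang, C.-H. (2020). On estimation of isotonic piecewise constant signals. \emph{Ann. Statist.} 48, 629--654.

\bibitem[Gao, van der Vaart and Zhou(2020)]{gvz}
Gao, C., van der Vaart, A. and Zhou, H. (2020). A general framework for Bayes structured linear models. \emph{Ann. Statist.} 48, 2848--2878.

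\bibitem[Ghosal et~al.(2000)]{ggv}
Ghosal, S., Ghosh, J. and van der Vaart, A. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} 28, 500--531.

\bibitem[Guo et~al.(2024)]{guo}
Guo, Y., Ghosh, S., Weng, H. and Maleki, A. (2024). A note on the minimax risk of sparse linear regression. arXiv:2405.05344.

\bibitem[Hoffmann et~al.(2015)]{hrs}
Hoffmann, M., Rousseau, J. and Schmidt-Hieber, J. (2015). On adaptive posterior concentration rates. \emph{Ann. Statist.} 43, 2259--2295.

\bibitem[Knaster et~al.(1929)]{kkm}
Knaster, B., Kuratowski, C. and Mazurkiewicz, S. (1929). Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe. \emph{Fund. Math.} 14, 132--137.

\bibitem[Leung and Barron(2006)]{lb}
Leung, G. and Barron, A. (2006). Information theory and mixing least-squares regressions. \emph{IEEE Trans. Inform. Theory} 52, 3396--3410.

\bibitem[Liu et~al.(2020)]{lhv}
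Liu, J., van Handel, R. and Verd\'u, S. (2020). Second-order converses via reverse hypercontractivity. \emph{Math. Stat. Learn.} 2, 103--163.

\bibitem[Martin et~al.(2017)]{mmw}
Martin, R., Mess, R. and Walker, S. (2017). Empirical Bayes posterior concentration in sparse high-dimensional linear models. \emph{Bernoulli} 23, 1822--1847.

\bibitem[Nemirovski(2000)]{nemirovski}
Nemirovski, A. (2000). Topics in non-parametric statistics. In Lecture Notes in Math. 1738. Springer.

\bibitem[Prasadan and Neykov(2024)]{pn}
Prasadan, A. and Neykov, M. (2024). Information theoretic limits of robust sub-Gaussian mean estimation under star-shaped constraints. arXiv:2412.03832.

\bibitem[Raskutti et~al.(2011)]{rwy}
Raskutti, G., Wainwright, M. and Yu, B. (2011). Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. \emph{IEEE Trans. Inform. Theory} 57, 6976--6994.

\bibitem[Rigollet and Tsybakov(2011)]{rt}
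Rigollet, P. and Tsybakov, A. (2011). Exponential screening and optimal rates of sparse estimation. \emph{Ann. Statist.} 39, 731--771.

\bibitem[Song(2020)]{song}
Song, Q. (2020). Bayesian shrinkage towards sharp minimaxity. \emph{Electron. J. Stat.} 14, 2714--2741.

\bibitem[Song and Cheng(2018)]{songcheng}
Song, Q. and Cheng, G. (2018). Optimal false discovery control of minimax estimators. arXiv:1812.10013.

\bibitem[Su and Cand\`es(2016)]{sc}
Su, W. and Cand\`es, E. (2016). SLOPE is adaptive to unknown sparsity and asymptotically minimax. \emph{Ann. Statist.} 44, 1038--1068.

\bibitem[Talagrand(2011)]{talagrand}
Talagrand, M. (2011). \emph{Mean Field Models for Spin Glasses}, Vol.~II. Springer.

\bibitem[Verd\'u(2010)]{verdu}
Verd\'u, S. (2010). Mismatched estimation and relative entropy. \emph{IEEE Trans. Inform. Theory} 56, 3712--3720.

\bibitem[Verzelen(2012)]{verzelen}
Verzelen, N. (2012). Minimax risks for sparse regressions: ultra-high dimensional phenomenons. \emph{Electron. J. Stat.} 6, 38--90.

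\bibitem[Yang(2000)]{yang}
Yang, Y. (2000). Mixing strategies for density estimation. \emph{Ann. Statist.} 28, 75--87.

\end{thebibliography}

\end{document}
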